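\documentclass[aps,prd,onecolumn,nofootinbib,amssymb]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{result}{Result}

\begin{document}

\title{Global de Sitter Attractors and Finite-time Singularities of Coupled Logarithmic Dark Energy in Classical and Loop Quantum Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the late-time behavior of dark matter coupled to a dark energy fluid whose pressure contains a logarithmic term $A\rho_d\ln\Omega_d$, a power $-B\rho_d^n$ and a Chaplygin term $-\Lambda\rho_d^{-\alpha}$. The de Sitter attractors of this system were known from numerical examples with $n=2$ and $\alpha=1$. For all $n>1$ and $\alpha>0$, and under explicit bounds on the couplings, we prove necessary and sufficient conditions for a de Sitter state to attract every expanding solution. In classical cosmology the conditions are $\Lambda>0$, $B\le0$ and the existence of a fixed point, and $A$ may have either sign. In loop quantum cosmology with $B\le0$ they are $A>0$ and $\Lambda>0$. There the global attractor persists up to an explicit positive value of $B$, which is asymptotically optimal at weak coupling. We also classify the future finite-time singularities of both theories without a weak coupling assumption. Finally, we find the exact range in which the classical model with $B=0$, $A\le0$ and $\Lambda>0$ has a unique limit cycle attracting all non-stationary solutions, and we show that loop quantum effects produce cycles at arbitrarily weak coupling.
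\end{abstract}

\maketitle

\section{Introduction}

Supernova observations show that the expansion of the Universe is accelerating \cite{Riess}, and the dark energy responsible for this is still unidentified, as is dark matter. One may attribute the acceleration to modified gravity \cite{review}, or model the dark sector by two fluids that exchange energy \cite{Bamba}. In the second approach, a basic question is whether the expansion settles into a de Sitter phase or ends in a finite-time singularity \cite{NOT}, and how far the answer depends on the initial conditions.

Much is known about the local form of this question. An interacting Chaplygin gas has a de Sitter fixed point with a constant ratio of the dark densities \cite{ZhangZhu}. Its linear stability for the modified Chaplygin gas, with the coupling used below, was studied in Ref.~\cite{LiMaChen}, and a version in loop quantum cosmology (LQC) appears in Ref.~\cite{Jamil}. Singularities of coupled power-law fluids were considered in Ref.~\cite{NO}, and polynomial systems were treated by dominant balances in Refs.~\cite{OO1,OO2}. Recent fixed point analyses of quadratic dark energy include Refs.~\cite{Mohammadi,Yerzhanov}. Global methods based on monotone and Dulac functions have been developed for scalar field cosmologies \cite{Alho}, and the analogy between coupled cosmic fluids and population dynamics was explored in Ref.~\cite{Perez}.

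A logarithmic equation of state (EoS) for coupled dark energy was proposed in Ref.~\cite{Log}. The work closest to ours is that of Oikonomou \cite{Oik}, who added quadratic and Chaplygin terms and found de Sitter attractors numerically. That paper reported that classical attractors require a negative logarithmic coefficient and a vanishing quadratic term, and that LQC removes both restrictions. It left open the finite-time singularities and the effect of a general power $\rho_d^n$. Here we solve these two problems, and we replace the numerical evidence by necessary and sufficient conditions for attraction of \emph{all} solutions (Results \ref{r:global} and \ref{r:lqc}). The analysis also corrects the earlier picture. Neither classical restriction is necessary, and the LQC fixed point tabulated in Ref.~\cite{Oik} does not satisfy the Friedmann constraint.

Section II treats the fixed points, singularities and global attractors of the classical theory. Section III does the same for LQC, and section IV contains the conclusions.

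Unless stated otherwise, the background is the flat Friedmann-Robertson-Walker (FRW) metric,
\begin{equation}
ds^2=-dt^2+a(t)^2\sum_{i=1,2,3}(dx^i)^2\,,
\end{equation}
with Hubble rate $H=\dot a/a>0$ and Ricci scalar $R=6(\dot H+2H^2)$. We set $\hbar=c=1$ and $\kappa^2=8\pi G_N$. A prime denotes $d/d\tau$, where $\tau=3N$ and $N$ is the $e$-foldings number. A variable used as a subscript of a function denotes a derivative.

\section{The Classical Cosmology Case: Global Structure of the Phase Space}

We measure densities in units of $\kappa^{-4}$ and time in units of $\kappa$. We write $u=\rho_d$ and $m=\rho_m$ for the dark energy and dark matter densities, and put $\rho=u+m$, $r=m/u$. The cosmological equations are
\begin{equation}\label{field}
3H^2=\rho\,,\qquad \dot m+3Hm=Q\,,\qquad \dot u+3H(u+p_d)=-Q\,,\qquad Q=3H(c_1m+c_2u)\,,
\end{equation}
and the EoS is
\begin{equation}\label{eos}
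p_d=Au\ln\frac{u}{3H^2}-u-u\,g(u)\,,\qquad g(u)=w_d+Bu^{l}+\Lambda u^{-k}\,,
\end{equation}
with $l=n-1>0$ and $k=\alpha+1>1$. The model of Ref.~\cite{Oik} has $n=2$ and $\alpha=1$. Throughout we assume $(B,\Lambda)\neq(0,0)$, $c_2>0$ and $0<c_1<1$. For $c_1\ge1$ the density $m$ always grows, so there is no fixed point. With $b=1-c_1$ and $r_*=c_2/b$, the equations become a planar system on the quadrant $u,m>0$,
\begin{equation}\label{sys}
u'=u\left[g(u)-c_2+A\ln(1+r)\right]-c_1m\,,\qquad m'=b\,(r_*u-m)\,.
\end{equation}
The total EoS parameter is $w_{eff}=-1-\rho'/\rho$, so every fixed point is an exact de Sitter solution. We call a fixed point a \emph{global attractor} if it is Lyapunov stable and every solution converges to it as $\tau\to\infty$.

It is useful to introduce the constants
\begin{equation}
D=r_*-w_d-A\ln(1+r_*)\,,\qquad \mu=b-c_1r_*+\frac{Ar_*}{1+r_*}\,,
\end{equation}
and the functions
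\begin{gather}
G(u)=g(u)-w_d-D\,,\qquad \Phi(r)=A\ln\frac{1+r}{1+r_*}-c_1(r-r_*)\,,\qquad \Psi(r)=\frac{c_2}{r}-b\,,\\
K=\Phi-\Psi\,,\qquad E=D-K=c_2-b-w_d-A\ln(1+r)+c_1r+\frac{c_2}{r}\,.
\end{gather}
The functions $\Phi$, $\Psi$ and $K$ vanish at $r_*$, and $\mu=r_*K_r(r_*)$. Since $c_2+c_1r_*=r_*$, the system reads
\begin{equation}\label{split}
\frac{u'}{u}=G(u)+\Phi(r)\,,\qquad \frac{m'}{m}=\Psi(r)\,,\qquad \frac{r'}{r}=-G(u)-K(r)\,.
\end{equation}

We begin with the fixed points, which are given by $r=r_*$ and $Bu^l+\Lambda u^{-k}=D$. In the coordinates $(\ln u,\ln r)$ the Jacobian is
\begin{equation}\label{jac}
J=\begin{pmatrix}uG_u&\mu-b\\-uG_u&-\mu\end{pmatrix},\qquad \det J=-b\,uG_u\,,\qquad {\rm tr}\,J=uG_u-\mu\,.
\end{equation}
The function $Bu^l+\Lambda u^{-k}$ is strictly monotone if $B\Lambda\le0$. Otherwise it has a single extremum, of modulus
\begin{equation}
D_c=(k+l)\left(|B|/k\right)^{k/(k+l)}\left(|\Lambda|/l\right)^{l/(k+l)}\,.
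\end{equation}
Inspection of its limits at $0$ and $\infty$ gives the local picture.

\begin{result}\label{r:local}
At most one fixed point has $\det J>0$. It exists exactly in the cases
\[
B<0<\Lambda\,;\qquad B\ge0,\ \Lambda>0,\ D>D_c\,;\qquad B<0,\ \Lambda\le0,\ D<-D_c\,.
\]
Both of its eigenvalues have negative real part if and only if $lBu^l-k\Lambda u^{-k}<\mu$, which always holds when $\mu\ge0$.
\end{result}

We can compare this with Ref.~\cite{Oik}, whose variables are $(x_1,x_2,z)=(u/3H^2,m/3H^2,H^2)$. The interaction enters the dynamical systems printed there with one third of the strength implied by $Q$, so the quoted values $c_1=c_2=1$ correspond to $c_1=c_2=1/3$ in Eq.~(\ref{field}). For the example $(A,B,w_d,\Lambda)=(-1,0,-\frac13,1)$ we get $r_*=\frac12$, $\mu=\frac16$ and $D=\frac56+\ln\frac32$. Hence $(x_1,x_2,z)=(\frac23,\frac13,\frac{1}{2\sqrt D})$, with $z\simeq0.44923$, in agreement with the value tabulated there. By Result~\ref{r:local}, a stable fixed point persists for every $B<2(D/3)^{3/2}\simeq0.53$.

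For the global analysis, let $[0,\tau_+)$ be the maximal interval of a solution. We shall use three elementary facts.

(a) The second of Eqs.~(\ref{sys}) gives $m(\tau)\ge m(0)e^{-b\tau}$ and
\[
\min\Big\{m(0),\,r_*\min_{[0,\tau]}u\Big\}\le m(\tau)\le\max\Big\{m(0),\,r_*\max_{[0,\tau]}u\Big\}\,.
\]
Thus if $u$ is unbounded, there are times at which $u$ is arbitrarily large and $r\le r_*$. We call these record times.

(b) The number $\bar\Phi=\sup\Phi$ is finite, and $u'/u\le G(u)+\bar\Phi$. Hence $u$ is bounded if $B<0$. Also, each upward passage of $u$ through a given compact subinterval of $(0,\infty)$ takes a time bounded from below. So $u$ has a limit in $[0,\infty]$ whenever $\tau_+<\infty$.

(c) If $u$ is bounded, then so is $m$, and $0\le u\ln(1+r)\le m$ gives $u'=\Lambda u^{-\alpha}+O(1)$. If also $\Lambda>0$, then $u$ and $m$ stay away from zero, so the solution remains in a compact subset of the quadrant.

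A solution ends at the cosmic time $t_s=\int_0^{\tau_+}d\tau/3H$. Following Ref.~\cite{NOT}, a singularity at finite $t_s$ is of Type I (Big Rip) if $a$, $\rho$ and $|p_d|$ diverge, of Type II if only $|p_d|$ diverges, and of Type III if $\rho$ and $|p_d|$ diverge at finite $a$. It is of Type IV if all three are finite but a higher derivative of $H$ diverges.

\begin{result}\label{r:sing}
Every solution with $t_s<\infty$ ends as in one row of Table~\ref{t1}. Each of the first four rows occurs for an open set of initial data whenever its condition holds. The last row occurs for an open set if $B=0$ and $E(r_1)<0$ for some $r_1<r_*$.
\end{result}

\begin{table}[h]
\begin{tabular}{l|c|l|l}
\hline
Condition & $\lim u$ & Behavior as $t\to t_s$ & Type\\ \hline
$\Lambda<0$ & $0$ & $p_d\propto(t_s-t)^{-\alpha/(1+\alpha)}$ & II\\
$\Lambda=0$, $A\ne0$ & $0$ & $\ddot H\propto\ln(t_s-t)$ & IV\\
$\Lambda=A=0$ & $0$ & $u\propto t_s-t$ & regular for integer $n$, otherwise IV\\
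$B>0$ & $\infty$ & $H\propto(t_s-t)^{-1/(2n-1)}$ & III\\
$B=0$, $E$ has a zero $r_\infty\le r_*$ & $\infty$ & $w_{eff}\to-1-\Psi(r_\infty)$ & I\\ \hline
\end{tabular}
\caption{\label{t1}The finite-time endpoints of the classical system.}
\end{table}

To prove this, suppose first that $u$ is bounded. Then $H$ is bounded, so $\tau_+<\infty$ and $m\to m_s>0$. By (b) and maximality $u\to0$, and by (c) $\Lambda\le0$. We then have
\begin{equation}\label{edge}
u'=\Lambda u^{-\alpha}-c_1m_s+o(1)\,.
\end{equation}
For $\Lambda<0$ this gives $u^k\propto t_s-t$ and $p_d\sim|\Lambda|u^{-\alpha}$. For $\Lambda=0$ it gives $u\propto t_s-t$, $p_d\to0$ and $\dot p_d=A\dot u\ln u+O(1)$, which yields the second row. If also $A=0$ and $n$ is an integer, the system is polynomial and the solution passes smoothly to negative $u$. For $A=0$ and non-integer $n$, suppose that $H$ were smooth up to $t_s$. Then $\rho$ and $p_d$ would be smooth, and so would $m$, because $m'=c_2\rho-(b+c_2)m$. Hence $Bu^n\propto(t_s-t)^n$ would be smooth, which is false. Conversely, if $\Lambda\le0$, then near any point $(0,m_0)$ with $m_0>0$ we have $u'\le-c_1m_0/2$ and $m'$ bounded. All sufficiently close data therefore reach $u=0$.

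If $u$ is unbounded, then $B\ge0$ by (b). Let $B>0$. For large $U$ the wedge $u\ge U$, $r\le r_*$ is forward invariant, since $u'>0$ in it and $r'/r=-G<0$ on $r=r_*$. The solution enters it at a record time. Every solution in the wedge has $u'\sim Bu^n$, so it blows up at finite $\tau$, with $dm/du\to0$. Thus $r\to0$ and $\dot u\sim\sqrt3\,Bu^{n+1/2}$, which gives the fourth row.

Now let $B=0$, with $u$ unbounded. By (b), $u$ grows at most exponentially, so $\tau_+=\infty$ and $a\to\infty$. Since $\rho'=\Lambda u^{-\alpha}+O(\rho)$, the ratio $\rho'/\rho$ is bounded on one side. If $\rho$ were bounded along a sequence $\tau_j\to\infty$, it would be uniformly bounded on unit intervals adjacent to the $\tau_j$, and $t_s$ would be infinite. Hence $\rho\to\infty$. Consider
\begin{equation}\label{rB0}
r'/r=E(r)-\Lambda u^{-k}\,,\qquad u=\rho/(1+r)\,.
\end{equation}
At late times, a level of $r$ at which $E\ne0$ can be crossed in only one direction. The zeros of $E$ are isolated, so $r$ has a limit $r_\infty$, and the record times give $r_\infty\le r_*$. Then $u\to\infty$, and Eq.~(\ref{rB0}) with $E(0^+)=+\infty$ forces $r_\infty>0$ and $E(r_\infty)=0$. It follows that $\rho'/\rho\to\Psi(r_\infty)\ge0$, which is the last row. Conversely, if $E(r_1)<0$ with $r_1<r_*$, the set $r\le r_1$, $m\ge M$ is forward invariant for large $M$. In it $m'/m\ge\Psi(r_1)>0$, so $t_s<\infty$. This completes the proof.

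We turn to convergence. Put $\hat c=c_1+\max\{0,-A\}$ and consider the condition
\begin{equation}\label{weak}
4\hat c\,c_2\le(1-c_1)^2\qquad\text{or}\qquad A>c_1(1+r_*)\,.
\end{equation}
For given $A$ and $c_1$ it holds whenever $c_2$ is small enough. It excludes persistent oscillations, whatever the barotropic part of the EoS may be.

\begin{result}\label{r:limit}
Assume (\ref{weak}), and let $g$ be any $C^1$ function on $(0,\infty)$ such that $G$ does not vanish on an interval. Then along every solution $u$ has a limit in $[0,\infty]$. If the limit is finite and positive, the solution converges to a de Sitter fixed point.
\end{result}

The first step is to find $r_0>r_*$ such that
\begin{equation}\label{barrier}
(r-r_*)K(r)>0\ \ \text{for } 0<r\le r_0,\ r\ne r_*\,,\qquad\quad \Phi(r)<K(r_0)\ \ \text{for all } r>0\,.
\end{equation}
If $A>c_1(1+r_*)$, take $r_0=A/c_1-1$, where $\Phi$ attains its maximum. Both $\Phi$ and $-\Psi$ increase on $(0,r_0]$, and $K(r_0)>\Phi(r_0)$, so (\ref{barrier}) holds. Otherwise take $r_0=2r_*$. By the mean value theorem $\Phi=-\nu(r)(r-r_*)$, where $\nu\le\hat c$ everywhere and $\nu\ge0$ for $r>r_*$. Hence $\Phi<\hat c\,r_*$. Moreover $K=(r-r_*)(b/r-\nu)$, and for $r\le r_0$ we have $b/r\ge b^2/2c_2\ge2\hat c$. This gives the sign of $K$, and also $K(r_0)\ge\hat c\,r_*$.

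The second step is the function
\begin{equation}\label{lyap}
V=-\int_1^uG(x)\frac{dx}{x}+\int_{r_*}^r\left[K(x)-\Psi(x)\right]\frac{dx}{x}\,.
\end{equation}
Using Eq.~(\ref{split}) and $\Phi=K+\Psi$, we obtain
\begin{equation}\label{vprime}
V'=-G(G+K+\Psi)-(K-\Psi)(G+K)=-(G+K)^2+K\Psi\,.
\end{equation}
By (\ref{barrier}), $V'\le0$ for $r\le r_0$, with equality only at fixed points. At fixed $u$, we have $V\to+\infty$ as $r\to0$.

Suppose now that $u$ has no limit, so that $\tau_+=\infty$ by (b). Call $\tau$ an exit time if $r(\tau)=r_0$ and $r'(\tau)\ge0$. At such a time $G(u)\le-K(r_0)$, so by (\ref{barrier}) $u'<0$ on the whole line $u=u(\tau)$. Therefore $u$ is larger at all earlier times and smaller at all later times. An unbounded sequence of exit times would then force $u$ to converge. Hence the exit times are bounded, and eventually either $r>r_0$ always or $r\le r_0$ always.

In the first case $m'/m\le\Psi(r_0)<0$, so $u<m/r_0\to0$, a contradiction. In the second case $V$ is eventually non-increasing. Choose $u_1$ strictly between $\liminf u$ and $\limsup u$ with $G(u_1)\neq0$. The solution meets $u=u_1$ at arbitrarily late times, and at those times the bound on $V$ keeps $r$ away from zero. So it has an $\omega$-limit point $(u_1,r_1)$ with $0<r_1\le r_0$. The $\omega$-limit set is invariant and $V$ is constant on it, so $V'=0$ at this point. This gives $G(u_1)=0$, again a contradiction.

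Finally, if $u\to u_\infty\in(0,\infty)$, then (a) gives $\tau_+=\infty$, and Eq.~(\ref{sys}) gives $m\to r_*u_\infty$. The limit of a convergent solution is a fixed point, so Result~\ref{r:limit} is proved.

We can now state the main classical result. It also holds for arbitrary couplings if
\begin{equation}\label{alt}
A\le0\qquad\text{and}\qquad w_d\le1-c_1+c_2\,.
\end{equation}

\begin{result}\label{r:global}
For the EoS (\ref{eos}), assume (\ref{weak}) or (\ref{alt}). A global de Sitter attractor exists if and only if
\begin{equation}\label{crit}
\Lambda>0\qquad\text{and}\qquad\big[\,B<0\,,\ \text{ or }\ B=0\ \text{and}\ D>0\,\big]\,.
\end{equation}
Condition (\ref{crit}) is necessary even without (\ref{weak}) and (\ref{alt}).
\end{result}

Necessity follows from Results~\ref{r:local} and \ref{r:sing}. For sufficiency we use a consequence of the Poincar\'e-Bendixson theorem \cite{Perko}.

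(d) Suppose that every forward orbit of an analytic planar system stays in a compact set, and that there is a single fixed point, with $\det J>0$. This point is a sink, a source, or a point around which nearby orbits rotate, so it has no homoclinic loop. Every orbit therefore tends to it or to a periodic orbit. If there are no periodic orbits, it is a sink or an attracting weak focus, and so a global attractor.

Under (\ref{crit}) there is a single fixed point, and $\det J>0$. By (c), compactness follows once $u$ is bounded, which is the case for $B<0$. For $B=0$ we use the following fact.

(e) If $B=0$, $\Lambda>0$ and $E>0$ on $(0,r_*]$, then $u$ is bounded. Indeed, let $e_0>0$ be the minimum of $E$ on this interval, and choose $U\ge u(0)$ with $\Lambda U^{-k}\le e_0/2$. Let $\tau_2$ be a record time with $u>U$, and let $\tau_1$ be the last earlier time with $u=U$. On $[\tau_1,\tau_2]$ we have $G<0$, and $r'/r\ge E/2>0$ whenever $r\le r_*$. Since $r(\tau_2)\le r_*$, the ratio $r$ increases and stays at most $r_*$ on the whole interval. Consequently
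\begin{equation}
\ln\frac{u(\tau_2)}{U}\le2\bar\Phi\int_0^{r_*}\frac{dr}{rE(r)}\,.
\end{equation}
The integral is finite because $rE\to c_2$ as $r\to0$, so $u$ cannot be unbounded.

Under (\ref{weak}), Eq.~(\ref{barrier}) gives $E\ge D$ on $(0,r_*]$, so (e) applies when $B=0$. Result~\ref{r:limit} excludes periodic orbits. Under (\ref{alt}), put $L=\ln(1+r)-r/(1+r)\ge0$. For $r\le r_*$,
\[
-r^2(E/r)_r=c_2-b-w_d+2c_2/r-AL\ge b+c_2-w_d\ge0\,,
\]
so $E/r\ge D/r_*$ and (e) applies again. The divergence of the vector field (\ref{sys}) is
\[
w_d-b-c_2+nBu^l-\alpha\Lambda u^{-k}+AL<0\,,
\]
and Bendixson's criterion excludes periodic orbits. In both cases (d) completes the proof.

For the couplings $c_1=c_2=1/3$ and any $w_d\le1$, Result~\ref{r:global} covers every value of $A$. In particular the classical example of Ref.~\cite{Oik} is a global attractor. The system keeps a global attractor if $A=-1$ is replaced by $0$ or $+1$, or if $B$ is made negative. The ingredient that cannot be removed is the Chaplygin term.

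Some hypothesis such as (\ref{weak}) or (\ref{alt}) is needed. For the family containing that example, we can determine the exact thresholds for all couplings and all $w_d$.

\begin{result}\label{r:cycle}
Let $B=0$, $A\le0$ and $\Lambda>0$. Put $D_1=\max_{0<r\le r_*}K(r)\ge0$ and $D_2=-\mu/k$.
(i) If $D>D_1$ and $D\ge D_2$, the de Sitter point is a global attractor.
(ii) If $D_1<D<D_2$, there is exactly one periodic orbit, and it attracts every non-stationary solution.
(iii) If $D\le D_1$, neither conclusion holds. Unless $D=D_1=0$, an open set of solutions ends in a Big Rip.
\end{result}

If $D=D_1=0$ there is no fixed point, and hence no periodic orbit. In the rest of case (iii), $E(r_1)\le0$ for some $r_1<r_*$. By Eq.~(\ref{rB0}) the wedge $r\le r_1$ is forward invariant, and $m$ grows exponentially in it, which gives the Big Rip.

If $D>D_1$, then (e), (c) and (d) apply, and it remains to count periodic orbits. Set $y=1/r$, $y_*=1/r_*$, $e^\zeta=\Lambda m^{-k}$ and $d\sigma=y^{1-k}d\tau$. The system takes the form of a predator-prey model,
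\begin{equation}\label{gause}
\frac{dy}{d\sigma}=e^\zeta-F(y)\,,\qquad\frac{d\zeta}{d\sigma}=-\gamma(y)\,,\qquad F=y^kE(1/y)\,,\qquad\gamma=kc_2y^{k-1}(y-y_*)\,.
\end{equation}
Differentiation gives $F_y=y^{k-1}P(y)$, where
\begin{align}
P&=k(c_2-b-w_d)+(k+1)c_2y+\frac{(k-1)c_1}{y}-A\left[k\ln\Big(1+\frac1y\Big)-\frac{1}{1+y}\right],\\
P_{yy}&=\frac{2(k-1)c_1}{y^3}-A\left[\frac{k(1+2y)}{y^2(1+y)^2}-\frac{2}{(1+y)^3}\right]>0\,.
\end{align}
Thus $P$ is strictly convex, and $P(y_*)=kD+\mu$.

In case (i) we use a Dulac function $e^{j\zeta}$, a device from population dynamics \cite{Hsu}, with $jkc_2=-P_y(y_*)$. The divergence of the rescaled vector field is
\[
-e^{j\zeta}y^{k-1}\left[P(y)-P_y(y_*)(y-y_*)\right].
\]
By convexity the bracket exceeds $P(y_*)\ge0$ for $y\ne y_*$, so there are no periodic orbits.

In case (ii) the fixed point is a source, so every other orbit tends to a periodic orbit surrounding it. The return map to the ray $y=y_*$, $\zeta>\zeta_*=\ln F(y_*)$ is then defined and analytic on the whole ray. It is not the identity, so periodic orbits are isolated. We now use Zhang's theorem \cite{Zhang}, as Kuang and Freedman did for predator-prey systems \cite{Kuang}. It states that the system
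\[
dX/d\sigma=-\varphi(Y)-\int_0^Xf(x)\,dx\,,\qquad dY/d\sigma=\gamma(X)
\]
has at most one limit cycle under the following conditions.
\begin{itemize}
\item $\varphi$ is $C^1$, with $\varphi(0)=0$, $\varphi_Y>0$ and $\varphi(\pm\infty)=\pm\infty$.
\item $\gamma$ is locally Lipschitz, $X\gamma>0$ for $X\ne0$, and $\int_0^{\pm\infty}\gamma\,dX=+\infty$.
\item $f$ is continuous, $f(0)<0$, and $f/\gamma$ is non-decreasing on $X<0$ and on $X>0$.
\end{itemize}
Eq.~(\ref{gause}) has this form with $X=y-y_*$, $Y=\zeta_*-\zeta$, $\varphi=e^{\zeta_*}(1-e^{-Y})$ and $f=F_y$. The ratio
\[
kc_2\,\frac{f}{\gamma}=\frac{P(y)-P(y_*)}{y-y_*}+\frac{P(y_*)}{y-y_*}
\]
increases on each side of $y_*$, because $P$ is convex and $P(y_*)<0$. Any two cycles would lie in a compact rectangle. Outside it we continue $\varphi$ linearly, and $f$ and $\gamma$ as constants, which meets the conditions at infinity. The cycle is therefore unique, and Result~\ref{r:cycle} is proved.

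Case (ii) does occur. With $q=\ln(r/r_*)\le0$ we have $K_{qq}=Ar/(1+r)^2-c_1r-c_2/r\le-b$, so $K\le\mu q-bq^2/2$ and $D_1\le\mu^2/2b$. For $c_1=c_2=\frac13$, $\alpha=1$ and $A=-2$, the cycle thus exists whenever $\frac1{48}<D<\frac1{12}$, for instance at $w_d=\frac54$. On the cycle, $w_{eff}$ crosses $-1$ infinitely often, and its average over $N$ is exactly $-1$.

We end this section by noting that the attractor of Result~\ref{r:global} does not rely on isotropy or flatness. Consider a Bianchi spacetime of any type other than IX, with comoving fluids, and add baryons and radiation. Let $a$ and $H$ be the mean scale factor and Hubble rate. Then $3H^2=\rho+\varepsilon$, where $\varepsilon=\rho_b+\rho_{rad}+\varepsilon_g$, $\varepsilon_g=\Sigma^2-{}^{(3)}\!R/2$, and $\Sigma$ is the shear scalar. As in Wald's no-hair theorem \cite{Wald}, ${}^{(3)}\!R\le0$. The Raychaudhuri equation gives $\dot\varepsilon_g=-2H\varepsilon_g-4H\Sigma^2$, so $0\le\varepsilon\le\varepsilon(0)e^{-2N}$.

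The only change in Eq.~(\ref{sys}) is an extra term $Au\ln(1+\varepsilon/\rho)$ in $u'$, of modulus at most $|A|\varepsilon$. The bounds in (b), (c) and (e) survive, if in (e) we require $\Lambda U^{-k}+|A|\varepsilon(0)/U\le e_0/2$. Hence $(u,m)$ stays in a compact set, $H$ and $\Sigma$ are bounded, and the solution exists for all future times. The unperturbed flow brings this compact set into any given neighborhood of the attractor after a fixed time $T$. By Gronwall's inequality, the solution at time $\tau$ differs by $o(1)$ from the unperturbed solution that agrees with it at $\tau-T$. So $(u,m)$ converges to the same de Sitter point, while the shear and the spatial curvature scalar decay.

\section{The Loop Quantum Cosmology Framework: Global Attractors of the Interacting System}

In LQC \cite{LQC} we measure densities in units of the critical density $\rho_c$, and time in units of $(\kappa^2\rho_c)^{-1/2}$. The continuity equations and the EoS (\ref{eos}) keep their form, while
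\begin{equation}\label{lqc}
3H^2=\rho(1-\rho)\,,\qquad\dot H=-\tfrac12(\rho+p_d)(1-2\rho)\,.
\end{equation}
The expanding states fill the triangle $u,m>0$, $\rho<1$. Because the EoS contains $H$, Eq.~(\ref{split}) becomes
\begin{equation}\label{lsplit}
\frac{u'}{u}=Z+\Phi\,,\qquad\frac{m'}{m}=\Psi\,,\qquad\frac{r'}{r}=-Z-K\,,\qquad Z(u,m)=G(u)+A\ln(1-u-m)\,.
\end{equation}
Put $\beta=1+r_*$. The fixed points are given by $r=r_*$ and
\begin{equation}
h(u)\equiv G(u)+A\ln(1-\beta u)=0\,,\qquad0<u<1/\beta\,.
\end{equation}
The calculation that led to Eq.~(\ref{jac}) now gives
\begin{equation}\label{ljac}
\det J=-b\,uh_u\,,\qquad{\rm tr}\,J=uh_u-\mu+\frac{Am}{1-\rho}\,,
\end{equation}
which decides their linear stability.

It is known that LQC removes singularities of Types I and III but allows those of Type II \cite{Sami,Singh}. For the present system the possibilities are as follows.

\begin{result}\label{r:lsing}
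If the expanding phase with $u,m>0$ ends at a finite time $t_s$, then $a$ stays finite and one of two things happens.
(i) $u\to0$, with the classical asymptotics for $u$ and $p_d$. This requires $\Lambda\le0$, and then occurs for an open set of data.
(ii) $\rho\to1$ and $u\to u_s>0$. This requires $A\le0$. For $A=0$ the pressure stays finite. For $A<0$ it occurs for an open set of data, and it is a Type II singularity with
\begin{equation}\label{logsing}
H\sim|A|u_s(t_s-t)\ln\frac1{t_s-t}\,,\qquad p_d\sim-2|A|u_s\ln\frac1{t_s-t}\,.
\end{equation}
Every forward orbit stays in a compact subset of the triangle if and only if $A>0$ and $\Lambda>0$.
\end{result}

Since $m'<c_2-(b+c_2)m$, we always have $m\le\bar m=\max\{m(0),r_*/\beta\}<1$. If $t_s<\infty$, then $\tau_+<\infty$ because $H$ is bounded, and $m\to m_s\in(0,1)$. The solution eventually leaves every compact set, so $u\to0$ or $\rho\to1$. In the first case $\ln(1-\rho)$ is bounded, and Eq.~(\ref{edge}) and its converse hold as before. In the second case $u\to1-m_s>0$. Whenever $u$ is bounded away from zero,
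\begin{equation}\label{wall}
\rho'=Au\ln(1-\rho)+O(1)\,,
\end{equation}
so $A>0$ is impossible. For $A<0$, Eq.~(\ref{wall}) and the bound on $m'$ show that all data sufficiently close to an interior point of the edge $\rho=1$ reach that edge. Eqs.~(\ref{eos}) and (\ref{lqc}) then give $\dot H\sim p_d/2\sim-|A|u_s\ln(1/H)$, which integrates to Eq.~(\ref{logsing}).

If $A=0$ and $\Lambda>0$, then $\rho'=ug-m>0$ on the part of the edge $\rho=1$ where $u$ is small, so nearby solutions reach it and recollapse. Compactness therefore requires $A>0$ and $\Lambda>0$. Conversely, assume these inequalities. For $u\le(1-\bar m)/2$ we have $u'=\Lambda u^{-\alpha}+O(1)$, so $u$ stays away from zero, and by (a) so does $m$. Eq.~(\ref{wall}) then keeps $\rho$ away from $1$. This proves Result~\ref{r:lsing}.

A positive logarithmic term thus repels solutions from the critical density, for any $B$ and $w_d$. To obtain convergence, assume
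\begin{equation}\label{lweak}
\sqrt{c_1}+\sqrt{c_2}\le1\,,
\end{equation}
which includes all couplings $c_1,c_2\le\frac14$. For $A,\Lambda>0$ define
\begin{equation}
\vartheta=1-\frac{c_2}{b-2\sqrt{c_1c_2}}\in[0,1)\,,\qquad B_c=\frac1l\inf_{0<u<1}\left[k\Lambda u^{-k-l}+\frac{\vartheta Au^{1-l}}{1-u}\right]\ge\frac{k\Lambda}{l}>0\,.
\end{equation}

\begin{result}\label{r:lqc}
In LQC a global de Sitter attractor requires $A>0$ and $\Lambda>0$. Under (\ref{lweak}) these two conditions are sufficient for every $w_d$ and every $B\le B_c$. In particular, under (\ref{lweak}) they are necessary and sufficient when $B\le0$.
\end{result}

Necessity, and the compactness of forward orbits, follow from Result~\ref{r:lsing}. The inequality $B\le B_c$ gives $G_u\le\vartheta A/(1-\rho)$. Hence $Z_u\le(1-\vartheta)Z_m<0$, where $Z_m=-A/(1-\rho)$, and the ratio $\lambda=Z_m/Z_u$ obeys
\begin{equation}\label{lam}
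0<\lambda\,c_2\le b-2\sqrt{c_1c_2}\,.
\end{equation}
In particular $h_u=Z_u+r_*Z_m<0$. As $h$ runs from $+\infty$ to $-\infty$, there is one fixed point, and $\det J>0$. By (d) it remains to exclude periodic orbits.

The derivative $K_r=A/(1+r)-c_1+c_2/r^2$ decreases from $+\infty$ to $-c_1$. So $K$ has a single maximum, at a point $r_M>\sqrt{c_2/c_1}>r_*$, and $K_r>0$ for $r<r_M$. Moreover,
\begin{equation}\label{kmax}
K(r_M)\ge K\big(\sqrt{c_2/c_1}\big)\ge b+c_1r_*-2\sqrt{c_1c_2}>0\,.
\end{equation}
Suppose that a periodic orbit exists, and consider a point on it where $Z$ is smallest. There $0=Z'=uZ_u(Z+\Phi)+mZ_m\Psi$, that is,
\begin{equation}
-Z=\Phi(r)+\lambda\,(c_2-br)\,.
\end{equation}
For $r>r_*$ the right side is less than $\Phi(r)<K(r)\le K(r_M)$, and for $r=r_*$ it vanishes. For $r<r_*$ it is less than $c_1r_*+\lambda c_2$, which is at most $K(r_M)$ by Eqs.~(\ref{lam}) and (\ref{kmax}). Thus $Z>-K(r_M)$ on the entire orbit.

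By Eq.~(\ref{lsplit}), the orbit could cross $r=r_M$ only downwards, so it does not meet that line. It does meet $r=r_*$, since $m'$ vanishes somewhere on it. It therefore lies in the simply connected region $r<r_M$. In the coordinates $(\ln u,\ln m)$ the divergence there is $uZ_u-rK_r<0$. This contradicts Bendixson's criterion and proves Result~\ref{r:lqc}.

The bound $B_c$ is close to optimal, and a bound of this kind is needed. Write
\begin{equation}
h_u=u^{l-1}\left[lB-\chi(u)\right],\qquad\chi=k\Lambda u^{-k-l}+\frac{A\beta u^{1-l}}{1-\beta u}\,,\qquad B_1=\frac1l\min_{0<u<1/\beta}\chi\,.
\end{equation}

\begin{result}\label{r:sharp}
Let $A>0$.
(i) If $\Lambda>0$ and $B>B_1$, there is an interval of $w_d$ with no global attractor. If the inequality (\ref{lweak}) is strict, then $B_c\le B_1\le\beta^{n+\alpha}B_c/\vartheta$, so $B_1/B_c\to1$ as $c_2\to0$.
(ii) For any couplings, however small, there is a non-empty open set of $(B,\Lambda,w_d)$ for which every non-stationary solution tends to a periodic orbit.
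\end{result}

For $B>B_1$ the function $h$ increases on some interval, although it runs from $+\infty$ to $-\infty$. Since $w_d$ enters $h$ additively, there are at least three fixed points for an interval of $w_d$. The comparison with $B_c$ follows on substituting $x=\beta u$, which gives $\chi=k\Lambda\beta^{k+l}x^{-k-l}+A\beta^lx^{1-l}/(1-x)$.

For (ii), choose $u_0$ so close to $1/\beta$ that $Ar_*u_0/(1-\beta u_0)>\mu$ and the second term of $\chi$ has positive derivative at $u_0$. Then choose $\Lambda>0$ so that $\chi_u(u_0)=0$. The function $\chi$ is a series of powers of $u$ with positive coefficients, so it is convex in $\ln u$, and $u_0$ is its minimum. Take $B$ slightly below $B_1$, and choose $w_d$ so that $h(u_0)=0$. Now $h_u<0$ everywhere and $h_u(u_0)$ is as small as we wish. By Eq.~(\ref{ljac}) the unique fixed point is a source. These properties are open in the parameters, and Result~\ref{r:lsing} together with (d) gives the claim. At weak coupling these cycles are a purely loop quantum effect, since Result~\ref{r:limit} forbids them classically.

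Finally we return to the LQC example of Ref.~\cite{Oik}, which has $(A,B,w_d,\Lambda)=(1,-1,-\frac13,-1)$. The three-dimensional system used there is built from the continuity equations and the second of Eqs.~(\ref{lqc}). It conserves $\mathcal C=H^2-\rho(1-\rho)/3$, and only the level $\mathcal C=0$ solves the Friedmann equation. The tabulated point $(x_1,x_2,z)=(0.057149,0.0285745,9.74264)$ has $\rho=3z(x_1+x_2)\simeq2.51$, above the critical density, and $\mathcal C\simeq11$. On the physical level, the same parameters give $u'\le-1/u+m$, so
\[
(u^2)'\le-2+2um\le-\tfrac32\,.
\]
By Result~\ref{r:lsing}, every expanding solution of that example reaches a Type II singularity in less than $2/9$ of an $e$-folding.

\section{Conclusions}

We have obtained necessary and sufficient conditions for a global de Sitter attractor in the coupled system with the generalized logarithmic EoS, for all exponents $n>1$ and $\alpha>0$. Classically, under (\ref{weak}) or (\ref{alt}), the condition is Eq.~(\ref{crit}), and the attractor survives the addition of baryons, radiation and Bianchi anisotropy other than type IX. In LQC, under (\ref{lweak}) and for $B\le0$, the condition is $A>0$ and $\Lambda>0$.

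Neither theory has the larger set of global attractors. For $A>0$ and $\Lambda>0$, LQC admits them in the range $0<B\le B_c$, where the classical theory has Type III singularities. For $A<0$, LQC never has one, because an open set of solutions meets a Type II singularity at the critical density. We have also classified the future finite-time singularities of both theories, and shown that both can end in a permanent oscillation about $w_{eff}=-1$.

Several questions remain open. We have not decided whether Eq.~(\ref{crit}) is sufficient in the classical parameter region outside Results~\ref{r:global} and \ref{r:cycle}. In LQC we have no complete criterion for $B>B_c$ or for couplings that violate (\ref{lweak}), and we have not counted the cycles of Result~\ref{r:sharp}. All our results concern homogeneous solutions. A study of inhomogeneous perturbations would first require covariant forms of the interaction and of the $H$-dependent pressure.

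\end{document}
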